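\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}

\title{Almost invariant sets and topological annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgroup $H$ of a compact Hausdorff abelian group $K$ is
\emph{$\g$-closed} if, for each $x\in K\setminus H$, some sequence of
characters of $K$ tends to $0$ at every point of $H$ but not at $x$.
Luk\'acs, Dikranjan and Kunen, and Beiglb\"ock, Steineder and Winkler
showed that countable subgroups have this property. Their arguments
rest on the Comfort--Ross theorem or on the general form of
Kronecker's approximation theorem. We give a direct proof that needs
neither theorem and no duality theory: it applies Parseval's identity
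to the indicator function of an explicit open set.
\end{abstract}

\section{Introduction}

Let $G$ be an abelian topological group, and let $\hat G$ be the group
of its continuous homomorphisms into $\T=\mathbb{R}/\mathbb{Z}$. Each
sequence $\underline u=(u_n)$ in $\hat G$ determines a subgroup
\[
s_{\underline u}(G)=\{x\in G\mid u_n(x)\longrightarrow 0\}.
\]
In the terminology of Dikranjan, Milan and Tonolo \cite{DMT}, these
subgroups are \emph{basic $\g$-closed}, and their intersections are
\emph{$\g$-closed}. B\'{\i}r\'o, Deshouillers and S\'os \cite{BDS}
showed that countable subgroups of $\T$ are basic $\g$-closed. Our
subject is the following counterpart for arbitrary compact groups,
which answers \cite[Problem~5.1, Question~5.2]{DMT}.

\begin{theorem}\label{thm:main}
In a compact Hausdorff abelian group $K$, all countable subgroups are
$\g$-closed.
\end{theorem}

This is the main theorem of Luk\'acs \cite[1.2]{Luk}. It was found
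independently by Dikranjan and Kunen \cite[1.9]{DK} and by
Beiglb\"ock, Steineder and Winkler \cite[3.6]{BSW}. The purpose of
this note is to prove it more simply. For completeness, we also give
short proofs of the two results that accompany it in
\cite[1.3, 1.4]{Luk}. Here $G$ is called \emph{maximally almost
periodic} if it has a continuous injective homomorphism into a compact
Hausdorff abelian group.

\begin{theorem}\label{thm:real}
If $H$ is $\g$-closed in a compact Hausdorff abelian group $K$, then
$H$ is realcompact.
\end{theorem}

\begin{theorem}\label{thm:map}
An abelian topological group $G$ has either all or none of these
properties:
{\rm (i)}~it is maximally almost periodic;
{\rm (ii)}~its countable subgroups are $\g$-closed;
{\rm (iii)}~its cyclic subgroups are $\g$-closed.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is to produce a character
that is small at given points $h_1,\dots,h_n$ of the subgroup $H$ and
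large at a given $x\notin H$. The earlier proofs obtain it in one of
two ways.

Luk\'acs identifies $K$ with the dual of $\hat K$ and gives $\hat K$
the topology of pointwise convergence on $H$. By a theorem of Comfort
and Ross \cite{CR}, the continuous characters for this topology are
exactly the elements of $H$. The topology is first countable when $H$
is countable, and Theorem~\ref{thm:main} is then that assertion
expressed in terms of sequences.

The shortest earlier proof known to us appears in \cite[3.6]{BSW} and
after \cite[2.3]{DK}. One takes a possibly discontinuous homomorphism
$K\to\T$ that vanishes at the $h_i$ but not at $x$, and approximates
it by continuous ones. This is possible by the general Kronecker
theorem, which says that $\hat K$ is pointwise dense in
$\operatorname{Hom}(K,\T)$.

Both deductions take only a few lines, because the required character
is supplied by the theorem being quoted. The usual proofs of those
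theorems pass to a second compact group, a compactification of
$\hat K$, and determine all of its characters.

The proof below removes this layer and stays inside $K$. We write down
an open set $E$ that is almost invariant under $h_1,\dots,h_n$ and
disjoint from $E+x$. A character chosen at random, with probability
proportional to $|\widehat{1_E}|^2$, is then on average small at each
$h_i$ and large at $x$. No duality theorem, compactification,
extension of characters or structure theorem is involved. The only
result that we quote for it is the abelian Peter--Weyl theorem.

\begin{theorem}[{cf.~\cite[\S5.2]{Fol}}]\label{thm:PW}
Let $\mu$ be the Haar probability measure of a compact Hausdorff
abelian group $K$. The functions $e^{2\pi i u}$, $u\in\hat K$, form an
orthonormal basis of $L^2(\mu)$.
\end{theorem}

Every proof of Theorem~\ref{thm:main} needs this fact in some form.
Indeed, the case $H=\{0\}$ already says that characters separate
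points, and this implies Theorem~\ref{thm:PW} by the
Stone--Weierstrass theorem.

The devices that we combine are classical. The set $E$ is a thickened
F\o lner set \cite{Foe}. Bohr and Jessen \cite{BJ} proved the
classical Kronecker theorem by averaging against a product of Fej\'er
kernels, and our weights play the role of that product. The principle
that the large Fourier coefficients of an almost invariant set belong
to characters that nearly annihilate its almost periods is familiar in
additive combinatorics (see Green and Ruzsa \cite{GR} and Sanders
\cite[8.1]{San}). We have not seen these ideas applied to
Theorem~\ref{thm:main}.

Section~\ref{sect:sets} contains the one lemma that we need.
Theorems~\ref{thm:main}--\ref{thm:map} are proved in
section~\ref{sect:g}. Section~\ref{sect:char}, which is not needed for
them, shows that the same lemma shortens the proof of the stronger
result known for metrizable groups.

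\section{Almost invariant sets}\label{sect:sets}

Let $K$ be a compact Hausdorff abelian group with Haar probability
measure $\mu$. We measure the size of $t\in\T$ by
$q(t)=1-\cos 2\pi t$. Thus $0\le q\le 2$, and $t_n\longrightarrow 0$
if and only if $q(t_n)\longrightarrow 0$.

\begin{lemma}\label{lem}
Let $h_1,\dots,h_n\in K$, where $n\ge1$, and put $N=2n^2$ and
\[
F=\{m_1h_1+\dots+m_nh_n\mid m_1,\dots,m_n\in\{1,\dots,N\}\}.
\]
For every $x\in K\setminus(F-F)$, there is $u\in\hat K$ such that
$q(u(x))\ge 1/2$ and $q(u(h_j))\le 2/n$ for $j=1,\dots,n$.
\end{lemma}

\begin{proof}
The finite set $x+F-F$ does not contain $0$, so it misses $U-U$ for
some open neighborhood $U$ of $0$. The open set $E=F+U$ then has
positive measure and is disjoint from $E+x$. Put
\[
\delta(y)=\frac{\mu((E+y)\setminus E)}{\mu(E)}\qquad(y\in K),
\]
so that $\delta(x)=1$.

We claim that $\delta(h_j)\le 1/N$. Let $D=(E+h_j)\setminus E$. Adding
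$h_j$ to a point of $U+\sum_k m_kh_k\subseteq E$ can take it out of $E$
only if $m_j=N$. Hence the $N$ sets $D-h_j,\dots,D-Nh_j$ lie in $E$.
In particular they miss $D$, and so, by translation, they miss one
another. Thus $N\mu(D)\le\mu(E)$, as claimed.

For $u\in\hat K$, put
$w(u)=\bigl|\int_E e^{-2\pi iu}\,d\mu\bigr|^2/\mu(E)$. Replacing $E$
by $E+y$ multiplies this integral by $e^{-2\pi iu(y)}$, so Parseval's
identity for $1_E$ and $1_{E+y}$ reads
\[
1-\delta(y)=\frac{\mu(E\cap(E+y))}{\mu(E)}
=\sum_{u\in\hat K}w(u)\,e^{2\pi iu(y)}.
\]
Setting $y=0$ gives $\sum_u w(u)=1$, and taking real parts then gives
$\delta(y)=\sum_u w(u)\,q(u(y))$. Therefore
\[
\sum_{u\in\hat K}w(u)\Bigl[q(u(x))-n\sum_{j=1}^n q(u(h_j))\Bigr]
=\delta(x)-n\sum_{j=1}^n\delta(h_j)\ge 1-\frac{n^2}{N}=\frac12 .
\]
The left side is a weighted average, so the bracket is at least $1/2$
for some $u$. Since $0\le q\le2$, this $u$ has both required
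properties.
\end{proof}

\section{Application I: The $\g$-closure}\label{sect:g}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\{h_1,h_2,\dots\}$ be a subgroup of $K$, listed with
repetitions if it is finite, and let $x\in K\setminus H$. For every
$n$, Lemma~\ref{lem} applies to $h_1,\dots,h_n$ and $x$, because
$F-F\subseteq H$. Call the resulting character $u_n$. Then
$q(u_n(h_j))\le 2/n$ for $n\ge j$, while $q(u_n(x))\ge1/2$ for all
$n$. Hence $s_{\underline u}(K)$ contains $H$ and omits $x$.
\end{proof}

The two companion results require only standard arguments.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Regular Lindel\"of Hausdorff spaces are realcompact, and
realcompactness passes to products and to closed subspaces
\cite[Chapter~8]{GJ}. Write
$H=\bigcap_{\underline u\in S}s_{\underline u}(K)$, and let
$Z\subseteq\T^{\mathbb N}$ be the separable metrizable space of
sequences tending to $0$. The evaluation map
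$\Phi\colon K\to(\T^{\mathbb N})^S$ is continuous, so its graph is
closed. Since $H=\Phi^{-1}(Z^S)$, this graph meets $K\times Z^S$ in a
homeomorphic copy of $H$. Thus $H$ embeds as a closed subspace of the
realcompact space $K\times Z^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
(i) $\Rightarrow$ (ii): As in \cite{Luk} and \cite{DK}, we pull back
characters along a continuous injective homomorphism
$\rho\colon G\to K$ into a compact Hausdorff abelian group. Let
$H\le G$ be countable and $x\in G\setminus H$. By
Theorem~\ref{thm:main}, some sequence $(u_n)$ in $\hat K$ tends to $0$
on $\rho(H)$ but not at $\rho(x)$. Then $(u_n\circ\rho)$ tends to $0$
on $H$ but not at $x$.

(ii) $\Rightarrow$ (iii): Cyclic groups are countable.

(iii) $\Rightarrow$ (i): Since $\{0\}$ is $\g$-closed, each $x\ne0$
has $u(x)\neq0$ for some $u\in\hat G$. The evaluation homomorphism
$G\to\T^{\hat G}$ is therefore injective.
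\end{proof}

\section{Application II: Metrizable groups}\label{sect:char}

When $K$ is metrizable, a single sequence suffices. To show this, one
needs to know that only finitely many points $x$ are exceptional at
each stage. In \cite[2.5]{DK} and \cite[3.4]{BSW}, this takes a
separate argument, based on Kronecker's theorem and the structure of
finitely generated abelian groups. Lemma~\ref{lem} already confines
the exceptions to the explicit finite set $F-F$. What remains is the
compactness argument of those two papers, which we reproduce.

\begin{theorem}[{\cite[1.4]{DK}, \cite[3.1]{BSW}}]
If $K$ is a compact metrizable abelian group and $H\le K$ is
countable, then $H$ is basic $\g$-closed.
\end{theorem}

\begin{proof}
Fix a compatible metric $d$, write $H=\{h_1,h_2,\dots\}$, and put
\[
R_n=\{m_1h_1+\dots+m_nh_n\mid m_j\in\mathbb Z,\ |m_j|<2n^2\}.
\]
These are the sets $F-F$ of Lemma~\ref{lem}, and they increase with
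$n$. Choose positive numbers $\varepsilon_n$ decreasing to $0$ such
that distinct points of $R_{n+1}$ are more than $2\varepsilon_n$
apart. The set $C_n=\{x\in K\mid d(x,R_n)\ge\varepsilon_n\}$ is
compact. By Lemma~\ref{lem}, there is thus a finite set
$B_n\subseteq\hat K$, which we may take to contain $0$, such that
$q(u(h_j))\le2/n$ for all $u\in B_n$ and $j\le n$, and the open sets
$\{x\mid q(u(x))>1/3\}$ with $u\in B_n$ cover $C_n$.

Let $\underline u$ list $B_1,B_2,\dots$ in turn. Then
$H\le s_{\underline u}(K)$. Conversely, let $x\in s_{\underline u}(K)$.
For all large $n$ we have $x\notin C_n$, so $d(x,y_n)<\varepsilon_n$
for some $y_n\in R_n$. It follows that
$d(y_n,y_{n+1})<2\varepsilon_n$, which forces $y_n=y_{n+1}$. The
sequence $(y_n)$ is eventually constant and converges to $x$, and
hence $x\in H$.
\end{proof}

\end{document}
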